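\documentclass[aps,prd,twocolumn,amsmath,amssymb]{revtex4-1}

\newcommand{\ash}{\alpha_{\rm sh}}
\newcommand{\apn}{\alpha_{\rm PN}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Black Hole Shadows and Binary Inspirals to All Post-Newtonian Orders:\\ Optimal Constraints on the Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Black-hole shadows and binary inspirals both respond to the $tt$-component of the black-hole metric. Comparisons of the two have kept a few post-Newtonian deviation parameters, at linear order, and have found them to be strongly degenerate. In this paper, we let infinitely many uniformly bounded parameters vary together with the properties of the binary, and we retain their full nonlinear effect on geodesic orbits that decay by quadrupole radiation. We prove that a single inspiral leaves no exact degeneracy. We also find the optimal rates at which upper limits shrink with the signal-to-noise ratio $\rho$: they are $\rho^{-\apn}$ for each parameter and $\rho^{-\ash}$ for the shadow size, where both exponents are harmonic measures of the observed range of separations. For the band analyzed in GW170608, $\apn=0.69$ and $\ash=0.33$. No band that ends outside the innermost stable orbit reaches $\ash=0.44$. An exact shadow measurement leaves $\apn$ unchanged, whereas adding a low-mass inspiral raises it. Finally, we give an explicit remainder that extends a truncated analysis with the standard linear waveforms to all orders at finite $\rho$.
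\end{abstract}

\maketitle

\section{Introduction}

General Relativity (GR) predicts that all non-spinning black holes share one metric, up to an overall scale. This prediction can now be examined in two very different settings. The Event Horizon Telescope has measured the shadows of two supermassive black holes~\cite{Psaltis2020,EHT2022}, which depend on the metric at the photon orbit. Gravitational-wave detectors follow stellar-mass binaries through a range of larger separations. If the emission of the waves is modeled as in GR, their phase also becomes a probe of the metric~\cite{Barausse2014,Carson2020,Cardenas2020}.

Psaltis, Talbot, Payne, and Mandel~\cite{PTPM} (hereafter PTPM) expressed both tests in terms of the post-Newtonian (PN) coefficients $\zeta_p$ of $g_{tt}$. They found that the two constrain nearly the same combination, the fractional change $\delta$ in the shadow radius, and proposed combining a shadow with a low-mass binary to separate the coefficients. Their comparison neglects terms beyond 3PN order, nonlinear effects of the $\zeta_p$, and changes to the half-integer orders of the phase.

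Later events have tightened the bounds on single parameters. For the Johannsen parameter $\alpha_{13}$, GW230627\_015337 gives $0.067\pm0.164$ at the 99\% level, but the same study finds no meaningful constraint once a second parameter is freed~\cite{Das2026}. Higher orders have been shown not to spoil a test of the leading term when they obey a perturbative hierarchy~\cite{Perkins2022}, and singular-value methods identify the best-measured combinations of a finite set of terms~\cite{Pai2013,Seymour2026}. Shadow bounds on PN coefficients are known to depend on the truncation~\cite{Volkel2021}, which has motivated nonparametric descriptions~\cite{Broderick2023,GP2026}. As noted in Ref.~\cite{Broderick2023}, it is then difficult to relate shadows to inspirals quantitatively.

The aim of this paper is to obtain that relation with no truncation and no linearization. We show that an inspiral constrains every $\zeta_p$, as well as $\delta$, and we determine the best possible scaling of these constraints with the signal-to-noise ratio. This removes the first two assumptions of PTPM. For non-spinning binaries, we also allow any finite number of half-integer terms to be free.

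Power laws governed by harmonic measure are well known in the continuation of an analytic function from inexact values~\cite{Demanet2019,Trefethen2020,Grabovsky2020}, and we build on that idea. An inspiral, however, does not sample the metric directly. It measures a nonlinear differential expression that has a branch point at the unknown photon orbit, added to non-analytic terms that depend on the unknown masses and spins. Most of our derivation is devoted to these complications.

Section~II introduces the metrics and their circular orbits. Section~III gives the exact shadow radius. Section~IV derives the inspiral constraints, and Sec.~V discusses their implications and limits.

\section{Parametric Metrics without Truncation}

\subsection{Range of Deviations}

We set $G=c=1$ and $u=M/r$, where $r$ is the areal radius. In the notation of PTPM,
\begin{align}
A(u)&\equiv-g_{tt}=1-2u+h(u)\;,\nonumber\\
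h(u)&=2\sum_{p=1}^\infty(-1)^{p+1}\zeta_p\,u^{p+1}\;.
\end{align}
Some prior restriction is unavoidable, since an arbitrary smooth $h$ can vanish along the inspiral and take any value at the photon orbit. PTPM imposed $|\zeta_p|<10$ for $p\le3$ in their comparison and neglected the other terms. We instead require only
\begin{equation}
|\zeta_p|\le B\qquad\text{for all }p\;,
\label{eq:prior}
\end{equation}
with $B>0$ fixed but arbitrary. Then $h$ is analytic in the unit disk. Every sequence of such functions has a subsequence that converges, uniformly on compact subsets, to a function that obeys Eq.~(\ref{eq:prior}). Limits of metrics will always be meant in this sense.

\subsection{Circular Orbits}

A circular geodesic of angular frequency $\Omega$ obeys $\Omega^2=(dA/dr)/(2r)$. In terms of $x\equiv(M\Omega)^{2/3}$,
\begin{equation}
x=u\left[1-h'(u)/2\right]^{1/3}\;.
\label{eq:x}
\end{equation}
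It is convenient to use the squared redshift factor as a function of frequency, as is done in self-force calculations~\cite{Detweiler2008,LeTiec2012}:
\begin{equation}
Z(x)\equiv A-\frac{x^3}{u^2}=A+\frac{uA'}{2}\equiv1-3x+k(x)\;.
\label{eq:Z}
\end{equation}
Equation~(\ref{eq:x}) states that $A-x^3/u^2$ is stationary in $u$ at fixed $x$. Therefore $Z'=-3x^2/u^2$, or
\begin{equation}
k'(x)=3-3\left[1-h'(u)/2\right]^{2/3}\;,\qquad k(0)=0\;,
\label{eq:k}
\end{equation}
and the specific orbital energy is
\begin{equation}
E=\frac{A}{\sqrt Z}=\frac{Z-xZ'/3}{\sqrt Z}\;.
\label{eq:E}
\end{equation}

Two properties follow from Eqs.~(\ref{eq:x}) and (\ref{eq:k}). First, each Taylor coefficient of $k$ equals that of $h$ plus a polynomial, with no constant term, in the lower coefficients. The same is true with $h$ and $k$ exchanged. Second, if $h\to0$, the map $u\mapsto x$ tends to the identity. In that limit, $k$ becomes analytic on any fixed disk of radius smaller than one and tends to zero there.

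\section{Black Hole Shadow Tests}

The photon orbit is the smallest positive root of $(u^2A)'=2uZ$, and the shadow radius is $M/(u\sqrt A)$ evaluated there~\cite{Psaltis2020}. Writing this radius as $3\sqrt3M(1+\delta)$ and using $Z=0$, we obtain the exact relations
\begin{equation}
(1+\delta)^{-2}=27\,u_{\rm ph}^2A(u_{\rm ph})=\left[1+k(x_{\rm ph})\right]^3\;.
\label{eq:delta}
\end{equation}
We assign $\delta=\infty$ to a metric with no photon orbit in $0<u<1$. If $h$ is close to zero, $A$ has a simple zero near $u=1/2$. The only photon orbit outside it is the maximum of $u^2A$ near $u=1/3$. With $g_{rr}=1/A$, such a metric describes a black hole that is regular on and outside its horizon.

To first order in $h$, Eq.~(\ref{eq:delta}) gives
\begin{equation}
\delta=-\frac32\,h(1/3)=\sum_{p=1}^\infty\left(-\frac13\right)^p\zeta_p\;.
\label{eq:deltalin}
\end{equation}
The expression used by PTPM is a special case. In their linearized three-parameter metric, $h$ is a polynomial of degree five that vanishes at $u=1/2$. This fixes $\zeta_4=8\zeta_1-4\zeta_2+2\zeta_3$, and Eq.~(\ref{eq:deltalin}) becomes their $\delta=(-19\zeta_1+5\zeta_2-\zeta_3)/81$.

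\section{Black Hole Inspiral Tests}

\subsection{Waveforms with All Deviation Parameters}

As in Refs.~\cite{Carson2020,Cardenas2020,PTPM}, we treat a binary of total mass $M$ and symmetric mass ratio $\eta$ as a body of mass $\eta M$ moving in the deformed metric. It radiates at the frequency $f=\Omega/\pi$ with the quadrupole luminosity $(32/5)\eta^2x^9/u^4$. Energy balance gives $dt/dx=5M\,T/(64\eta x^5)$, where $T=-2E'(x)\,(u/x)^4$. Using Eq.~(\ref{eq:E}),
\begin{equation}
T=\frac{3}{Z^{3/2}}\left[\frac{Z\,(2xZ''-Z')}{Z'^2}-x\right]\;.
\label{eq:T}
\end{equation}
For the Schwarzschild metric, $Z_0=1-3x$ and $T_0=(1-6x)Z_0^{-3/2}$.

We write the signal as $s(f)={\cal A}e^{i\Psi}$. In the stationary phase approximation, $d^2\Psi/df^2=2\pi\,dt/df$. Adding the effect of the deformation to a GR template gives
\begin{equation}
\frac{d^2\Psi}{df^2}=\frac{d^2\Psi_{\rm GR}}{df^2}+{\cal N}R(x)\;,\quad
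{\cal N}\equiv\frac{5\pi^2M^2}{48\eta\,x^{11/2}}\;.
\label{eq:phase}
\end{equation}
The integration constants are the time and phase of coalescence, $t_c$ and $\phi_c$.

We treat two forms of the response $R$. The \emph{geodesic} model keeps every nonlinear term:
\begin{equation}
R=T-T_0\;,\qquad
\frac{\cal A}{{\cal A}_{\rm GR}}=\frac{x^2}{u^2}\sqrt{\frac{T}{T_0}}\;.
\label{eq:geo}
\end{equation}
The parametric post-Einsteinian (\emph{ppE}) model keeps the leading effect of each $\zeta_p$:
\begin{equation}
R=\frac{2xh''+h'}{3}\;,\qquad
\frac{\cal A}{{\cal A}_{\rm GR}}=1+\frac{2xh''-h'}{6}\;,
\label{eq:ppE}
\end{equation}
with $h$ evaluated at $x$. This is the sum over all $p$ of the corrections in Refs.~\cite{Carson2020,PTPM}. In both models $R(0)=0$, and the coefficient of $x^p$ in $R$ is
\begin{equation}
\tfrac23(-1)^{p+1}(p+1)(2p+1)\,\zeta_p
\label{eq:triangular}
\end{equation}
plus a polynomial in $\zeta_1,\dots,\zeta_{p-1}$.

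For the waveforms to be defined, we admit only models in which $1-x\ge c_0$ from infinite separation up to the highest frequency analyzed. In the geodesic model, we impose the same lower bound on $1-u$, $-A'$, $dx/du$, $Z$, and $T$, so that the binary passes through stable circular orbits. Here $c_0>0$ is any constant small enough that the true signal obeys these conditions strictly. The admissible set is closed under limits, and each derivative of $R$ is uniformly bounded on it.

The GR template may be of any finite PN order,
\begin{equation}
\frac{d^2\Psi_{\rm GR}}{df^2}=\sum_{i,j}c_{ij}(\theta)\,f^{(i-11)/3}\ln^jf\;,
\label{eq:GR}
\end{equation}
where $i/2$ is the PN order and $\theta$ denotes the masses and any other intrinsic parameters. We take $\theta$, $t_c$, $\phi_c$, and the distance to lie in compact sets. The $c_{ij}$ and ${\cal A}_{\rm GR}$ are Lipschitz in these parameters, and ${\cal A}_{\rm GR}$ is positive and continuous in $f$.

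A deformation contributes only terms with $j=0$ and $i=2,4,6,\dots$. We call all the other coefficients \emph{protected}, and we require that they determine the binary:
\begin{equation}
|\theta-\theta'|\le C\max_{\rm protected}|c_{ij}(\theta)-c_{ij}(\theta')|\;.
\label{eq:ident}
\end{equation}
Here and below, $C$ denotes a constant that may change from line to line. The use of tail terms to measure the total mass goes back to Ref.~\cite{Blanchet1995}.

Condition~(\ref{eq:ident}) holds for the standard \texttt{TaylorF2} phase~\cite{Khan2016} in the following two cases.

{\em (i) Non-spinning binaries.} The Newtonian coefficient $c_{00}\propto M^{-5/3}/\eta$ and the 3PN logarithmic coefficient $c_{61}\propto M^{1/3}/\eta$ fix $M$ and $\eta$. Any finite number of coefficients of half-integer or negative order may then be added to $\theta$ as free parameters.

{\em (ii) Aligned spins and unequal masses.} The same two coefficients are independent of spin and again fix $M$ and $\eta$. Let $\chi_s=(\chi_1+\chi_2)/2$ and $\hat\chi_a=\sqrt{1-4\eta}\,(\chi_1-\chi_2)/2$. The spins enter the protected coefficients $c_{30}$ and $c_{50}$ through
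\begin{align*}
&\tfrac{113}{3}\hat\chi_a+\left(\tfrac{113}{3}-\tfrac{76}{3}\eta\right)\chi_s\;,\\
&-\left(\kappa+\tfrac{140}{9}\eta\right)\hat\chi_a-\left(\kappa-\tfrac{24260}{81}\eta-\tfrac{340}{9}\eta^2\right)\chi_s\;,
\end{align*}
where $\kappa=732985/2268$. The determinant of this system is approximately $\eta(3680+1029\eta)$ and does not vanish. As in PTPM, spins enter only the GR part of the waveform.

\subsection{Absence of Exact Degeneracies}
\label{sec:unique}

Suppose that two admissible models have the same $d^2\Psi/df^2$ on an interval of frequencies. Both sides are real analytic, so the equality extends to all lower positive frequencies. The term ${\cal N}R$ is $f^{-11/3}$ times a convergent series in $f^{2/3}$ with no constant term. Comparing the expansions as $f\to0$ therefore shows that the protected coefficients agree.

By Eq.~(\ref{eq:ident}), the two models have the same $\theta$, and hence the same $R$. Equation~(\ref{eq:triangular}) then gives the equality of all the $\zeta_p$ by induction, as in Ryan's extraction of multipole moments~\cite{Ryan1995}. Any segment of one noiseless inspiral thus determines the binary, the function $g_{tt}$, and the shadow.

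\subsection{Metric Constraints from a Noisy Inspiral}

Let the true signal $s_0$ have $h=0$ and parameters $\theta_0$. Let its frequency band correspond to $I=[x_1,x_2]$, with $0<x_1<x_2<1/6$. The noise is Gaussian, with a spectral density $S_n$ that is continuous and positive in the band. We define $\|s\|^2=4\int|s|^2S_n^{-1}df$ and increase the signal-to-noise ratio $\rho=\|s_0\|$ by scaling $S_n$. Finitely many events with a common metric and overlapping bands are treated by summing their squared norms and taking $I$ to be the union of the bands.

For $X=\delta$ or $X=\zeta_p$, the largest deviation that the data cannot distinguish from GR~\cite{Lindblom2008} is
\begin{equation}
W_X(\rho)=\sup\left\{|X|:\ \|s-s_0\|\le1\right\}\;,
\label{eq:W}
\end{equation}
where the supremum runs over all admissible metrics and binary parameters.

Let $\omega$ be the harmonic measure of $I$ in the unit disk. This is the continuous function that equals one on $I$, vanishes on $|x|=1$, and is harmonic in between. Our main result is that, in both waveform models and for every $p$,
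\begin{equation}
W_\delta=\rho^{-\ash+o(1)}\;,\qquad W_{\zeta_p}=\rho^{-\apn+o(1)}
\label{eq:main}
\end{equation}
as $\rho\to\infty$, with
\begin{equation}
\ash=\omega(1/3)\;,\qquad\apn=\omega(0)\;.
\end{equation}
Neither exponent changes if the binary parameters are known exactly. The second is also unchanged if $\delta$ is known exactly.

The exponents can be evaluated explicitly. Reflection in the unit circle turns $\omega$ into the potential of a condenser with plates $I$ and $[1/x_2,1/x_1]$. Its complex field is proportional to $Q^{-1/2}$, where $Q(t)=(t-x_1)(t-x_2)(1-x_1t)(1-x_2t)$. Hence
\begin{equation}
\ash=\frac{\int_{1/3}^1Q^{-1/2}dt}{\int_{x_2}^1Q^{-1/2}dt}\;,\quad
\apn=\frac{\int_{-1}^0Q^{-1/2}dt}{\int_{-1}^{x_1}Q^{-1/2}dt}\;,
\end{equation}
and $\omega$ decreases along the real axis on either side of $I$.

An elementary form is sufficient in practice. Let $\bar t$ be the mean of $\artanh x_1$ and $\artanh x_2$. The map $w(x)=\tanh(\artanh x-\bar t\,)$ preserves the disk and sends $I$ to $[-\sigma,\sigma]$, with $\sigma=w(x_2)$. The harmonic function ${\rm Re}\arcosh(w/\sigma)$ vanishes on this interval and lies between $\arcosh(1/\sigma)$ and $\arsinh(1/\sigma)$ on the unit circle. For real $x$ outside $I$, the maximum principle gives
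\begin{equation}
\frac{\arcosh(|w|/\sigma)}{\arsinh(1/\sigma)}\le1-\omega(x)\le\frac{\arcosh(|w|/\sigma)}{\arcosh(1/\sigma)}\;.
\label{eq:bracket}
\end{equation}
Table~\ref{tab:exp} lists the resulting exponents. Because $2\bar t<2\artanh(1/6)<\artanh(1/3)$, we have $|w(0)|<w(1/3)$. It follows that $\ash<\apn$ for every band.

\begin{table}[t]
\caption{Exponents from Eq.~(\ref{eq:bracket}) for the 20--120~Hz band. The band and the masses of the two observed events are those adopted by PTPM.}
\label{tab:exp}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Source & $x_1$ & $x_2$ & $\apn$ & $\ash$\\
\colrule
GW170608 ($19M_\odot$) & 0.0326 & 0.1076 & 0.69 & 0.33\\
GW190924 ($14M_\odot$) & 0.0266 & 0.0878 & 0.70 & 0.30\\
$3M_\odot+3M_\odot$ & 0.0151 & 0.0499 & 0.74 & 0.25\\
All three & 0.0151 & 0.1076 & 0.79 & 0.34\\
Limit of all stable orbits & 0 & 1/6 & 1 & 0.438\\
\end{tabular}
\end{ruledtabular}
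\end{table}

\subsection{Upper Bounds on the Deviations}
\label{sec:upper}

Consider any sequence of admissible models with $\rho\to\infty$ and $\|s-s_0\|\le\rho^{o(1)}$. We write $X\prec\rho^{-\beta}$ if, for every $\tau>0$, the bound $|X|\le\rho^{-\beta+\tau}$ eventually holds along the sequence. We need to show that $\delta\prec\rho^{-\ash}$ and $\zeta_p\prec\rho^{-\apn}$.

{\em The phase in the band.} Let $\Delta\Psi$ be the phase difference between $s$ and $s_0$. Whatever the amplitude of $s$, we have $|s-s_0|\ge|s_0|\,|\sin\Delta\Psi|$. The function $y=\sin\Delta\Psi$ therefore obeys $\|y\|_{L^2}\prec\rho^{-1}$. Each of its derivatives is uniformly bounded. The Sobolev interpolation inequality
\begin{equation*}
\sup|y^{(j)}|\le C\,\|y\|_{L^2}^{1-(2j+1)/(2l)}\,\|y\|_{H^l}^{(2j+1)/(2l)}\;,
\end{equation*}
with $l$ arbitrarily large, gives $y^{(j)}\prec\rho^{-1}$ for all $j\ge0$. Hence $\Delta\Psi$ stays near a single multiple of $\pi$, and its derivatives are $\prec\rho^{-1}$.

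Using the $x$ and ${\cal N}$ of the trial model, we define
\begin{equation}
F(x)\equiv\frac1{\cal N}\frac{d^2\Delta\Psi}{df^2}=R(x)+G(x)\;,
\end{equation}
where
\begin{equation}
G(x)=\sum_{i,j}G_{ij}\,x^{i/2}\ln^jx
\end{equation}
comes from the difference between the two GR templates. Then $F$ and its derivatives are $\prec\rho^{-1}$ in the band. The change of variable from $f$ to $x$ mixes a term only with terms of the same $i$ and lower $j$. The protected $G_{ij}$ and the protected differences $c_{ij}(\theta)-c_{ij}(\theta_0)$ therefore bound each other up to constants.

Any limit point of the sequence has $F=0$. By Sec.~\ref{sec:unique}, it has $h=0$ and $\theta=\theta_0$. By compactness, the whole sequence obeys $h\to0$, $k\to0$, and $\theta\to\theta_0$. In particular, the trial bands converge to the true ones.

{\em Continuation away from the band.} We use the two-constants theorem~\cite{Ransford1995}. If an analytic function is bounded by $C$ on a disk and by $\epsilon<C$ on an interval inside it, its modulus is at most $\epsilon^{\tilde\omega}C^{1-\tilde\omega}$, where $\tilde\omega$ is the harmonic measure of that interval in that disk. As the disk increases to the unit disk and the interval increases to $I$, $\tilde\omega$ tends to $\omega$ uniformly on compact sets. A sequence of functions that is eventually analytic and bounded on each smaller disk, and is $\prec\rho^{-1}$ in the band, is therefore $\prec\rho^{-\omega(x)}$, uniformly on compact sets.

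This does not apply to $F$ itself, which has branch points. We remove the one at the origin with the operator
\begin{equation}
{\cal D}=\prod_{i,j}\left(x\frac{d}{dx}-\frac i2\right)^{j+1}\;,
\end{equation}
where the product runs over the terms in Eq.~(\ref{eq:GR}). It annihilates $G$ for every $\theta$, so that ${\cal D}F={\cal D}R$. In the ppE model, ${\cal D}R$ is analytic in the disk, and we obtain ${\cal D}F\prec\rho^{-\omega(x)}$ directly.

In the geodesic model, branch points remain at $x=1/3$ and $x=x_{\rm ph}$. Let $K$ be the order of ${\cal D}$ and $\nu=K+3/2$. By Eq.~(\ref{eq:T}), ${\cal D}T=UZ^{-\nu}$, where $U$ is a polynomial in $x$, $1/Z'$, $Z$, and the derivatives of $Z$. Similarly, ${\cal D}T_0=U_0Z_0^{-\nu}$, where $U_0$ is a polynomial in $x$. The most singular term of ${\cal D}T_0$ shows that $U_0(1/3)\neq0$. Since $2\nu$ is an integer and $Z'\to-3$, the combination
\begin{equation}
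U^2Z_0^{2\nu}-U_0^2Z^{2\nu}=(ZZ_0)^{2\nu}\,({\cal D}T+{\cal D}T_0)\,{\cal D}R
\label{eq:conj}
\end{equation}
is eventually analytic and bounded on each smaller disk. It is $\prec\rho^{-1}$ in the band, and hence $\prec\rho^{-\omega(x)}$ elsewhere.

We call a fixed path in the disk \emph{allowed} if it starts inside the band of a chosen event and avoids $0$, $1/3$, and the finitely many zeros of $U_0$. Along such a path, the factor that multiplies ${\cal D}R$ in Eq.~(\ref{eq:conj}) converges uniformly to $2Z_0^{4\nu}{\cal D}T_0$, which does not vanish. In both models, therefore, ${\cal D}F\prec\rho^{-\beta}$ on the path, where $\beta$ is the minimum of $\omega$ along it.

We regard this as an inhomogeneous linear differential equation for $F$. Its coefficients are fixed and regular on the path, and its initial data are $\prec\rho^{-1}$. Variation of constants gives
\begin{equation}
F\prec\rho^{-\beta}\quad\text{along every allowed path.}
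\label{eq:Fpath}
\end{equation}

{\em The parameters of the binary.} Take a path that follows the real axis from the band to a small circle $|x|=r_0$, with small detours around the zeros of $U_0$, and then goes around that circle twice. By choosing $r_0$ and the detours small, we can make $\beta$ as close to $\apn$ as we wish.

The response $R$ is single valued near the origin. The difference between the values of $F$ on the two turns is therefore $G(e^{2\pi i}x)-G(x)$. This is a linear function of the finitely many $G_{ij}$, and it vanishes identically only if $G$ is a Laurent polynomial in $x$. It follows that every $G_{ij}$ with odd $i$ or with $j>0$ is $\prec\rho^{-\beta}$.

After these terms are subtracted from $F$, what remains is $R$ plus a Laurent polynomial. Because $R$ is analytic and $R(0)=0$, Cauchy's formula on the circle bounds the coefficients with $i\le0$ in the same way. All the protected coefficients are thus $\prec\rho^{-\apn}$.

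Equation~(\ref{eq:ident}) now gives $\theta-\theta_0\prec\rho^{-\apn}$. Since the $c_{ij}$ are Lipschitz, the remaining $G_{ij}$ obey the same bound. With Eq.~(\ref{eq:Fpath}), we conclude that
\begin{equation}
R\prec\rho^{-\min(\beta,\apn)}
\label{eq:Rpath}
\end{equation}
along every allowed path.

{\em The metric.} In the geodesic model, $T$ is a function of $x$, $Z$, $Z'$, and $2xZ''$. Averaging its partial derivatives along the segment from $Z_0$ to $Z$ gives the exact identity
\begin{equation}
R=2a_2\,xk''+a_1k'+a_0k\;.
\label{eq:ode}
\end{equation}
As $k\to0$, both $a_2$ and $a_1$ converge to $\frac13Z_0^{-1/2}$, while $a_0$ stays bounded. This holds uniformly near the origin and on allowed paths.

Any $k$ that is analytic on $|x|\le r_0$ satisfies
\begin{equation}
k'(x)=\frac12\int_0^1\left[2tx\,k''(tx)+k'(tx)\right]\frac{dt}{\sqrt t}\;,
\end{equation}
as can be checked on monomials. We insert Eq.~(\ref{eq:ode}) and use $|k|\le r_0\sup|k'|$. Taking suprema over this disk gives
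\begin{equation}
\sup|k'|\le C\sup|R|+\left[Cr_0+o(1)\right]\sup|k'|\;.
\end{equation}
For small $r_0$, the last term can be absorbed on the left. By the maximum principle, $\sup|R|$ is attained on the circle, where Eq.~(\ref{eq:Rpath}) applies. Thus $k$ and $k'$ are $\prec\rho^{-\beta}$ on the disk, with $\beta$ as close to $\apn$ as we wish. Each Taylor coefficient of $k$ is then $\prec\rho^{-\apn}$, and Sec.~II\,B gives $\zeta_p\prec\rho^{-\apn}$.

Finally, we integrate Eq.~(\ref{eq:ode}) from $x=r_0$ along the real axis, with small detours, to a small circle about $x=1/3$, and then around that circle. On this route $xa_2$ is bounded away from zero, and the minimum of $\omega$ can be made as close to $\ash$ as we wish. Gr\"onwall's inequality gives $k\prec\rho^{-\beta}$ on the circle for any prescribed $\beta<\ash$.

Unlike $R$, the function $k$ is analytic inside this circle. The same bound therefore holds at $x_{\rm ph}$, which tends to $1/3$. Equation~(\ref{eq:delta}) gives $\delta\prec\rho^{-\ash}$.

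In the ppE model, the same steps apply to $h$ in place of $k$, with $a_2=a_1=1/3$ and $a_0=0$. They bound $h$ near $u=1/3$, and hence the change in the maximum of $u^2A$ in Eq.~(\ref{eq:delta}). This completes the upper bounds in Eq.~(\ref{eq:main}).

\subsection{Metrics that Saturate the Bounds}
\label{sec:lower}

For the lower bounds, we use a classical construction from approximation theory~\cite{Walsh}. Let $\Phi$ map the unit disk, slit along $I$, conformally onto an annulus $q<|\Phi|<1$. We choose $\Phi$ to be real on the real axis, with $|\Phi|=q^{\,\omega}$. The functions
\begin{equation}
\varphi_n(u)=\frac{1}{2\pi i}\oint_{|t|=1}\frac{\Phi(t)^n}{t-u}\,dt
\end{equation}
are analytic in the whole disk and have real Taylor coefficients.

Fix $\tau>0$ such that $1-2\tau>\apn$. Moving the contour to the level curve $\omega=1-\tau$ picks up the residue at $t=u$ and gives
\begin{equation}
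|\varphi_n-\Phi^n|\le Cq^{n(1-\tau)}\quad\text{where }\omega\le1-2\tau\;.
\end{equation}
Together with the maximum principle, this has three consequences. The $\varphi_n$ are uniformly bounded and tend to zero on compact sets. They obey $|\varphi_n|\le Cq^{n(1-2\tau)}$ on a fixed neighborhood of $I$. For large $n$, they obey $|\varphi_n(u)|\ge\frac12q^{n\omega(u)}$ at $u=0$ and $u=1/3$.

Consider now the two families
\begin{align}
h&=\pm b\,u^2\varphi_n(u)\;,\label{eq:fam1}\\
h&=b\,u^{p+1}(1-3u)^2\varphi_n(u)\;.\label{eq:fam2}
\end{align}
By Cauchy's estimate, both satisfy Eq.~(\ref{eq:prior}) for a small constant $b>0$ that is independent of $n$. For large $n$, they are admissible and describe regular black holes.

We keep the true binary parameters and match the phase and its first derivative at one frequency. The signal then depends only on $h$ near $I$, so that $\|s-s_0\|\le C\rho\,q^{n(1-2\tau)}$. The smallest $n$ that makes the right-hand side at most one has $q^n\ge C^{-1}\rho^{-1/(1-2\tau)}$.

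In Eq.~(\ref{eq:fam1}), we choose the sign that makes $h(1/3)$ positive. Then $(1+\delta)^{-2}\ge1+3h(1/3)$, and hence $|\delta|\ge C^{-1}q^{n\ash}$. In Eq.~(\ref{eq:fam2}), the double zero at the photon orbit ensures that $\delta=0$ exactly, as observed in Ref.~\cite{Broderick2023}, while $|\zeta_p|\ge\frac14b\,q^{n\apn}$. Letting $\tau\to0$ completes the proof of Eq.~(\ref{eq:main}). It also proves the statements about exactly known binary parameters and shadows.

\subsection{Confidence Intervals}

The quantity $W_X$ controls what any analysis can achieve. The arguments are standard in statistics~\cite{Birge1983,Donoho1994}, and we include them because the number of parameters is infinite.

Suppose that an interval for $X$ has 90\% coverage for every admissible model. Two signals within unit distance assign probabilities to any event that differ by at most ${\rm erf}(1/\sqrt8)<0.39$. If GR is correct, the interval therefore contains both zero and the value constructed in Sec.~\ref{sec:lower} with a probability larger than $0.4$. No such interval can shrink with a better exponent than in Eq.~(\ref{eq:main}).

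Conversely, the signal is fixed to within unit distance by the binary parameters and the first $O(\ln\rho)$ of the $\zeta_p$, each specified to an accuracy $\rho^{-2}$. This is because the series converges geometrically on admissible orbits. There is thus a set of $J=\exp[O(\ln^2\rho)]$ reference signals such that every admissible signal is within unit distance of one of them.

Given data $d$, we retain a model $s$ if the projection of $d-s$ on each normalized difference of two reference signals is at most $\lambda=[2\ln(20J^2)]^{1/2}$ in magnitude. By the union bound, the true model is retained with a probability of at least $0.9$. If two models are retained, projecting on the difference of their nearest reference signals shows that they are within a distance $2\lambda+4=O(\ln\rho)$. Section~\ref{sec:upper} applies at this distance. The retained models therefore give simultaneous 90\% intervals for $\delta$ and all the $\zeta_p$, which attain the exponents in Eq.~(\ref{eq:main}).

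\subsection{Truncation Errors at Finite Signal-to-Noise Ratio}

An actual analysis samples a finite number $N$ of parameters. For the ppE model, we can bound explicitly what this omits.

Let $P_N$ be the monic Chebyshev polynomial of the interval $I$, with zeros $u_1,\dots,u_N$. For any metric that obeys Eq.~(\ref{eq:prior}), let $H_N$ be the polynomial of degree below $N$ that interpolates $H=h/u^2$ at these zeros. The deformation $h_N=u^2H_N$ involves only the first $N$ PN orders.

The error $H-H_N$ is $P_N(u)$ times the divided difference $H[u_1,\dots,u_N,u]$. Divided differences of monomials at non-negative points are non-negative. Those of $H$ are therefore bounded by those of $2B/(1-u)$, which gives
\begin{equation}
|h-h_N|\le\frac{2B\,u^2\,|P_N(u)|}{(1-u)\,P_N(1)}\;,\qquad0\le u<1\;.
\label{eq:rem}
\end{equation}
Equality holds for $\zeta_p=(-1)^{p+1}B$. The same bounds, inserted in Newton's interpolation formula, show that the parameters of $h_N$ do not exceed
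\begin{equation}
B_N=B\prod_{l=1}^N\frac{1+u_l}{1-u_l}
\end{equation}
in magnitude. To first order in the deformation, Eqs.~(\ref{eq:deltalin}) and (\ref{eq:rem}) give
\begin{equation}
|\delta-\delta_N|\le\frac{B}{2}\,\frac{P_N(1/3)}{P_N(1)}\;.
\label{eq:allow}
\end{equation}
In the band, the error is much smaller:
\begin{equation}
|H-H_N|\le e_N\equiv\frac{4B\,[(x_2-x_1)/4]^N}{(1-x_2)\,P_N(1)}\;.
\end{equation}

To convert $e_N$ into a phase error, we integrate Eqs.~(\ref{eq:phase}) and (\ref{eq:ppE}). Up to shifts of $t_c$ and $\phi_c$,
\begin{equation}
\Psi-\Psi_{\rm GR}=\frac{5}{32\eta}\left[\frac{H(x)}{x^{3/2}}+\int_{x_0}^x\!\left(\frac{15x^{3/2}}{t^4}-\frac{7}{t^{5/2}}\right)\!H\,dt\right]
\end{equation}
for any $x_0$ in the band, as can be checked on monomials. The substitution $y=(x/t)^{3/2}$ shows that replacing $h$ by $h_N$ changes the phase by at most $5e_N/(32\eta)$ times
\begin{equation}
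x^{-3/2}\left[1+\left|\int_1^{(x/x_0)^{3/2}}\left|10y-\tfrac{14}{3}\right|dy\right|\,\right]\;.
\end{equation}
This factor grows away from $x_0$. For the band of GW170608 and $x_0=1/16$, it is below $419$ at $x_1$ and below $444$ at $x_2$. The phase error is therefore less than $70e_N/\eta$.

The amplitude changes by $(2xD+7x^2D'+2x^3D'')/6$ in units of ${\cal A}_{\rm GR}$, where $D=H-H_N$. We bound the derivatives of $P_N$ with Markov's inequalities and those of the divided difference by comparison with $2B/(1-u)$, as above. The result is less than $70e_N$ for $N\le5$.

\begin{table}[t]
\caption{Bounds on the effect of replacing any metric with $|\zeta_p|\le10$ by its $N$-parameter interpolant, for the band of GW170608, $\eta=1/4$, and the ppE model. The last column is to first order in the deformation.}
\label{tab:trunc}
\begin{ruledtabular}
\begin{tabular}{cccc}
$N$ & Prior range $B_N$ & Phase error (rad) & $|\delta-\delta_N|$\\
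\colrule
3 & 16 & $0.11$ & 0.112\\
4 & 18 & $2.1\times10^{-3}$ & 0.032\\
5 & 21 & $4.2\times10^{-5}$ & 0.009\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:trunc} lists the bounds. The replacement is undetectable when the product of $\rho$ and the waveform error is well below unity. An $N$-parameter analysis over the range $|\zeta_p|\le B_N$ then covers all orders, provided that its allowed range of $\delta$ is widened by Eq.~(\ref{eq:allow}). For three parameters, the widening is $0.11$, which is comparable to the uncertainties of current shadow measurements~\cite{PTPM,EHT2022}. A fourth parameter reduces it to $0.03$ and remains adequate for $\rho$ of order one hundred.

A widening of this order is necessary. The black hole with $h=-20u^2P_4(u)$ has $|\zeta_p|\le10$, and maximizing $u^2A$ gives $\delta\simeq0.013$. In the band, it has $|H|<5\times10^{-6}$. By the bounds above, its signal is within unit distance of the GR signal with the same masses and spins for all $\rho\le500$.

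\section{Discussion}

We have shown that the degeneracy among the PN parameters of $g_{tt}$ is not an exact one. In the waveform models used for metric tests, a single inspiral separates infinitely many of these parameters from each other and from the properties of the binary. The cost is that the familiar $\rho^{-1}$ scaling of a truncated analysis is replaced by the slower laws in Eq.~(\ref{eq:main}). The exponents do not depend on $B$, on the shape of the noise curve within the band, or on whether the nonlinear terms are kept.

This changes how shadows and inspirals should be compared. The near equivalence of the two tests found by PTPM does not persist at high signal-to-noise ratio. Because $\ash<\apn$, an inspiral eventually constrains every individual $\zeta_p$ better than it constrains the shadow. Harmonic measure increases with the band, so the last row of Table~\ref{tab:exp} gives $\ash<0.44$ for every detector and every combination of events considered here. At the asymptotic rate, halving the limit on $\delta$ from a source like GW170608 takes an eightfold increase in $\rho$.

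The result also refines the proposal to combine a shadow with a low-mass binary. Adding a $3M_\odot+3M_\odot$ event to GW170608 raises $\apn$ from $0.69$ to $0.79$. This gain comes entirely from the wider range of separations. The shadow supplies one number and cannot change the exponent, although it can still tighten the bounds at a given $\rho$. Its distinctive role is to measure the metric at a radius to which inspirals extrapolate poorly.

There are several limits to these conclusions. We have not reanalyzed any data. Equation~(\ref{eq:main}) fixes the exponents but not the prefactors, which may be large because the masses and spins are identified through subleading terms of the phase. The bounds in Table~\ref{tab:trunc} do not share this limitation. The numerical exponents also reflect the radius of convergence in Eq.~(\ref{eq:prior}). If instead $|\zeta_p|\le B\,L^{-p}$ with $L>1/2$, the derivation applies in a disk of radius $L$, and $x_1$, $x_2$, and $1/3$ are divided by $L$ when the exponents are evaluated.

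Finally, like earlier metric tests, we have assumed one-body dynamics, a deformation that is independent of spin, and the GR form of the radiation. In a complete theory, the luminosity and the tail terms can depend on $g_{rr}$~\cite{Leonard1997} and on additional fields. Within the present assumptions, exceeding $\ash=0.44$ with gravitational waves requires information from inside the innermost stable circular orbit, such as that carried by the plunge and the ringdown.

\end{document}
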